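# Seiferters for torus knots and the spreader conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $|p|>q\ge 3$ and $|m-pq|\ge 2$. We show that $m$-surgery on the torus knot $T_{p,q}$ has only the four standard seiferters and has no hyperbolic annular pair of seiferters. This proves the spreader conjecture of Deruelle, Miyazaki and Motegi.

## 1. Introduction

Let $K(m)$ denote the result of integral $m$-surgery on a knot $K\subset S^3$. A *seiferter* for $(K,m)$ is an unknot $c\subset S^3\setminus K$ that becomes a fibre of a Seifert fibration of $K(m)$. An *annular pair* is a pair of seiferters that are fibres of the same fibration and cobound an annulus in $S^3$. A seiferter or pair is *hyperbolic* if its union with $K$ is a hyperbolic link. The surgery $(T_{p,q},m)$, where $|p|>q\ge1$, is a *spreader* if it has a hyperbolic seiferter or a hyperbolic annular pair. These notions are due to Deruelle, Miyazaki and Motegi [DMM1, DMM3].

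**Conjecture** [DMM3, Conjecture 1.6]. *If $(T_{p,q},m)$ is a spreader, then $q\le2$ or $m\in\{pq,\,pq\pm1\}$.*

Put $\kappa=m-pq$. The standard seiferters are:

- the exceptional fibres $s_p,s_q$ of the knot exterior, of indices $|p|,q$;
- the meridian $c_\mu$;
- the $(1,\kappa)$ cable $c_\kappa$ of the meridian.

**Previous results.** Theorems 1.7 and 1.8 of [DMM3] show that $(T_{p,q},m)$ is a spreader when $q\le2$, when $m=pq$, and for two infinite families of lens space surgeries. Further examples for the trefoil appear in [DMMt].

Towards the conjecture, the best result I know is [DMM3, Theorem 1.9]. It says that for $q\ge3$ and $|\kappa|\ge2$, every seiferter is obtained from a standard fibre by handle slides over the knot ("$m$-moves"), and that a hyperbolic seiferter would require at least two slides. It does not exclude longer sequences of slides, and it does not treat annular pairs.

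**New results.**

**Theorem A.** *Let $|p|>q\ge3$ and $|m-pq|\ge2$. If $c$ is a seiferter for $(T_{p,q},m)$, then $T_{p,q}\cup c$ is isotopic to $T_{p,q}\cup c_0$ for some $c_0\in\{s_p,s_q,c_\mu,c_\kappa\}$. In particular, $c$ is not hyperbolic.*

**Theorem B.** *Under the same hypotheses, $(T_{p,q},m)$ has no hyperbolic annular pair.*

Combining these with [DMM3, Theorems 1.7 and 1.8] gives the following.

**Corollary C.** *The conjecture holds. Moreover, for $m\ne pq\pm1$, the surgery $(T_{p,q},m)$ is a spreader if and only if $q\le2$ or $m=pq$.*

We do not determine which of the lens space surgeries $m=pq\pm1$ are spreaders.

Section 3 uses four-dimensional obstructions to determine the algebraic number of handle slides. Section 4 shows that this number determines the link. Section 5 treats annular pairs.

## 2. Set-up

After mirroring, assume $p>q\ge3$. Write
$$T=T_{p,q},\qquad Y=T(m),\qquad k=|\kappa|\ge2,\qquad g=\tfrac12(p-1)(q-1).$$
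Note that $g\ge p-1\ge q\ge3$.

The manifold $Y$ is Seifert fibred over $S^2(p,q,k)$, and its fibration is unique up to isotopy [DMM3, proof of Proposition 2.2]. So every seiferter is isotopic in $Y$ to a *standard fibre*
$$F\in\{s_q,\ s_p,\ c_\mu,\ T'\},$$
where $T'$ is a regular fibre of the exterior of $T$. Orient these so that $\ell_0=\operatorname{lk}(F,T)$ equals $p,q,1,pq$ respectively. The genus $g(F)$ is $0$ for the three exceptional fibres and $g$ for $T'$.

The unknot $c_\kappa$ is the curve of slope $1/\kappa$ on the boundary of a neighbourhood of $c_\mu$. By a slam dunk, surgery on $c_\mu$ along this slope turns $Y$ into the reducible manifold $T(pq)$. So this is the fibre slope, and $c_\kappa$ is a regular fibre of $Y$. The link $T\cup c_\kappa$ is the torus link $T_{2,2\kappa}$ with $T$ tied into one component as a local knot.

Let $w_1,w_2,\dots$ be the multiplicities of the cusp $z_1^p=z_2^q$ at the centres of its minimal normal-crossing resolution. They are given by the Euclidean algorithm. The last two equal $1$, and
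$$\sum w_i^2=pq,\qquad \sum w_i=p+q-1,\qquad \sum w_i(w_i-1)=2g.$$

### The sliding number

Let $W=B^4\cup(\text{2-handle})$ be the trace of the surgery. Let $C\in H_2(W)$ be the generator, so $C^2=m$. For an oriented knot $J$ in the exterior of $T$, let $\sigma_J\in H_2(W,J)$ be the class of a Seifert surface pushed into $B^4$. Then $\sigma_J\cdot C=\operatorname{lk}(J,T)$ and $\sigma_J\cdot\sigma_{J'}=\operatorname{lk}(J,J')$.

Suppose an ambient isotopy of $Y$ carries an unknot $c$ to an oriented knot $F$ with $\operatorname{lk}(F,T)=\ell_0$. Orient $c$ accordingly. The isotopy extends over $W$, ending at a diffeomorphism $\Psi$. Define the *sliding number* $x\in\mathbb Z$ by
$$\Psi_*\sigma_c=\sigma_F+xC.$$
It has the following properties.

- **(S1)** The linking number $\ell=\operatorname{lk}(c,T)$ equals $\ell_0+xm$.
- **(S2)** The framing $r$ of $F$ corresponds to the framing $r+2x\ell_0+x^2m$ of $c$.
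- **(S3)** The map $H_1(Y\setminus c)\to H_1(Y\setminus F)$ sends $\mu_c\mapsto\mu_F$ and $\mu_T\mapsto\mu_T-x\mu_F$.
- **(S4)** $F$ bounds a smooth disc in $W$ in the class $\sigma_F+xC$.

Properties (S1) and (S2) hold because $\Psi$ preserves intersection numbers. So does (S3), since a cycle in $Y\setminus J$ bounding a 2-chain $\delta$ in $W$ has class $(\delta\cdot C)\mu_T+(\delta\cdot\sigma_J)\mu_J$. Property (S4) holds because $c$ bounds a disc in $B^4$.

## 3. Determining the sliding number

**Proposition 3.1.** *For any isotopy from a seiferter $c$ to a standard fibre $F$, we have $x=0$ if $F$ is exceptional, and $x=-1$ if $F=T'$.*

For a class $S$ in a smooth projective surface with canonical class $K$, put $\operatorname{adj}(S)=S^2+K\cdot S$. This is an even integer. The next lemma is the argument of [OS1, §3].

**Lemma 3.2.** *If $S$ is represented by a smoothly embedded sphere and pairs positively with some nef class, then $\operatorname{adj}(S)\le-2$.*

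*Proof.* Choose a Kähler form $\omega$ with $\omega(S)>0$. Replacing $S$ by $S-e$ in a small blow-up preserves both this inequality and $\operatorname{adj}(S)$. So we may assume $S^2<0$.

Suppose $K\cdot S\ge-S^2$. The canonical spin$^c$ structure $\mathfrak s_0$ has nonzero Seiberg–Witten invariant in the symplectic chamber. By the Fintushel–Stern relation [OS1, Theorem 1.3 and Remark 1.5], so does $\mathfrak s_0-\mathrm{PD}(S)$. Taubes's inequality [OS1, Theorem 3.1] then gives $\omega(S)\le0$, a contradiction. ∎

### 3.1. The double of the trace

When $x\ne0$, put
$$n=|x|,\qquad b=-\operatorname{sgn}(x)\,(mx+2\ell_0).$$

**Lemma 3.3.**

1. *If $x\neq0$, then $(n-1)(b-2)\le2g(F)$.*
2. *If $F=T'$ and $n=2$, then $2b\le pq+2$.*
3. *If $F=T'$, then $x\ne0$.*

*Proof.* The double $Z=(-W)\cup W$ is an $S^2$-bundle over $S^2$ [GS, §5.1]. The doubled cocore represents a primitive class $\Phi$ of square zero. Diffeomorphisms of $Z$ act transitively on such classes. We may therefore regard $Z$ as a ruled surface with fibre class $\Phi$, for either choice of the sign of $\Phi$.

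Join the disc (S4) in $-W$ to a Seifert surface for $F$ in $B^4\subset W$. The resulting class $\Sigma$ satisfies $\Sigma\cdot\Phi=|x|$, for the right sign of $\Phi$, and $\Sigma^2=-x(mx+2\ell_0)$.

(1) Here $\Sigma^2=nb$. On a ruled surface this gives $K\cdot\Sigma=-2n-b$, so
$$\operatorname{adj}(\Sigma)=(n-1)(b-2)-2.$$
If $F$ is unknotted, then $\Sigma$ is represented by a sphere. If $F=T'$, then resolving the cusp in $B^4$ gives a sphere in the class $S=\Sigma-\sum w_ie_i$ in a blow-up of $Z$, with $\operatorname{adj}(S)=\operatorname{adj}(\Sigma)-2g$. In both cases apply Lemma 3.2 with the nef class $\Phi$.

(2) Choose the complex structure so that the blown-up points lie in distinct fibres. We can change the multiplicity $S\cdot e_i$ in two ways:

- Complex conjugation on the $i$th summand $\overline{\mathbb{CP}}{}^2$ changes its sign.
- Regarding $\Phi-e_i$ as the $i$th exceptional curve replaces it by $2-S\cdot e_i$.

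Neither operation changes $S^2=2b-pq$, the number $S\cdot\Phi=2$, or the other multiplicities. So we may reduce each multiplicity to $0$ or $1$, preserving its parity. At least two of them are then $1$.

The projection $\Sigma'$ of the new class to the minimal ruled surface thus has $\Sigma'^2\ge2b-pq+2$. Lemma 3.2 gives $\tfrac12\Sigma'^2-4\le-2$, and (2) follows.

(3) Suppose $x=0$. Then $\Sigma\cdot\Phi=0$ and $\Sigma\cdot C=\pm pq$, so $\Sigma=\pm pq\,\Phi$.

We use the Viro–Gilmer inequality [MMP, Theorem 3.6]. If a knot bounds a disc in a punctured simply connected manifold $Z$, in a class $\Sigma$ divisible by a prime $d$, then its Tristram–Levine signatures at $\theta=j/d$, $0<j<d$, satisfy
$$|\sigma_\theta+\sigma(Z)-2\theta(1-\theta)\Sigma^2|\le b_2(Z).$$
Take $d\mid pq$ and $\theta=\lfloor d/2\rfloor/d\in[\frac13,\frac12]$. We obtain $|\sigma_\theta(T)|\le2$.

Let $A_y=\{(i,j)\in\mathbb Z_{>0}^2: i/p+j/q<y\}$. Then $|A_1|=g$, and $A_1$ contains $(1,1),(1,2),(2,1)$. The signature formula for torus knots [Li] reads
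$$-\sigma_\theta(T)=2\bigl(g-|A_\theta|-|A_{1-\theta}|\bigr).$$

- If $A_\theta\ne\emptyset$, the sumset $A_\theta+A_{1-\theta}$ has at least $|A_\theta|+|A_{1-\theta}|-1$ elements. It lies in $A_1$ and misses the three points just listed.
- If $A_\theta=\emptyset$, consider the last point of $A_1$ in each of the rows $j=1,2$. Both have $i/p+j/q\ge1-1/p>1-\theta$, so they lie outside $A_{1-\theta}$.

In both cases $|\sigma_\theta(T)|\ge4$, a contradiction. ∎

### 3.2. Proof of Proposition 3.1 for $m<pq$

Consider the curves $C_\lambda=\{z_1^p=\lambda z_2^q\}\subset\mathbb{CP}^2$, for $\lambda\in\mathbb C^*$. Blow up over their common point at infinity until they are smooth and disjoint there. Their class $\Pi$ is nef, with $\Pi^2=pq$ and $\operatorname{adj}(\Pi)=2g-2$.

Now blow up $k$ further points of $C_1$ outside the unit ball. The ball together with a neighbourhood of the proper transform of $C_1$ is a copy of $W$. In this surface $\operatorname{adj}(C)=2g-2$ and $\Pi\cdot C=pq$.

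Each standard fibre $F$ bounds a disc outside $W$. This disc closes $\sigma_F$ up to the class $\widehat F$ of the curve in the following table.

| $F$ | curve | $\ell_0=\widehat F\cdot C$ | $\varphi=\widehat F^2$ |
|---|---|---|---|
| $s_q$ | $z_2=0$ | $p$ | $1$ |
| $s_p$ | $z_1=0$ | $q$ | $0$ |
| $c_\mu$ | one of the last $k$ exceptional curves | $1$ | $-1$ |
| $T'$ | $C_2$ | $pq$ | $pq$ |

Indeed, the line $z_2=0$ misses the common point at infinity, and the line $z_1=0$ is separated there from the $C_\lambda$ by the first blow-up. The exceptional curve meets $W$ in a cocore, which is isotopic to a meridian disc of $T$.

In all cases $\operatorname{adj}(\widehat F)=2g(F)-2$. In the three exceptional cases,
$$0\le\Pi\cdot\widehat F<pq,\qquad \varphi+2\le\ell_0\le g+\varphi. \tag{1}$$
By (S4), the class $\widehat F+xC$ is represented by a sphere. We apply Lemma 3.2, with the nef class $\Pi$, to this class or its negative.

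**Case $x>0$.** We have
$$-2\ge\operatorname{adj}(\widehat F+xC)=x\bigl(m(x-1)+2\ell_0+2g-2\bigr)+2g(F)-2.$$
So $m(x-1)+2\ell_0+2g-2\le0$. This forces $m<0$, $x\ge2$, $(x-1)|m|>2\ell_0$ and $b\ge|m|+2g-2$. Hence $(x-1)(b-2)>2\ell_0>2g(F)$, contradicting Lemma 3.3(1).

**Case $x=-n<0$, with $F$ exceptional.** By (1),
$$\begin{aligned}-2\ge\operatorname{adj}(nC-\widehat F)&=mn(n-1)+n(2g-2-2\ell_0)+2\varphi+2\\&\ge(n-1)(mn-2\varphi-2).\end{aligned}$$
So $n\ge2$ and $mn\le2\varphi+1$. Then $b=2\ell_0-mn\ge3$ by (1), again contradicting Lemma 3.3(1).

**Case $x=-n\le-2$, with $F=T'$.** Here $b=2pq-mn$ and
$$\operatorname{adj}(nC-\Pi)=(n-1)(2g-2-b).$$
So $b\ge2g-1$. If $n\ge3$, Lemma 3.3(1) forces $n=3$, $g=3$ and $b=5$. But then $b=24-3m$ is divisible by $3$, which is impossible.

So $n=2$, $b=2k$ and $k\ge g$. Lemma 3.3(2) gives
$$2(p-1)(q-1)\le4k\le pq+2.$$
Thus $(p-2)(q-2)\le4$, and $(p,q,k)$ is $(5,3,4)$ or $(4,3,3)$.

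By (S2), the fibre slope on $c$ is $pq-4k$. Surgery on $c\subset Y$ along this slope has fundamental group $G=\mathbb Z_p*\mathbb Z_q*\mathbb Z_k$, whose factors are generated by the exceptional fibres.

For $(5,3,4)$ the slope is $-1$. Since $c$ is unknotted, $G$ is the group of a surgery on a knot in $S^3$, so it is normally generated by one element. By Howie's theorem [Ho], this is impossible for a free product of three nontrivial cyclic groups.

For $(4,3,3)$ the slope is $0$ and $\ell=-6$. Killing the meridian of $T$ in $G$ gives $\pi_1(S^1\times S^2)/[T]=\mathbb Z_6$, generated by $\mu_c$. Let $\chi$ be a faithful character of this quotient, and put $\zeta=\chi(\mu_c)$.

Transported to $Y\setminus T'$ by (S3), the character takes the values $\zeta$ on $\mu_{T'}$ and $\zeta^{-2}$ on $\mu_T$. The exceptional fibres have classes $\mu_T$, $3(\mu_T+\mu_{T'})$ and $4(\mu_T+\mu_{T'})$. So $\chi$ is nontrivial on all three factors of $G$, and $\dim H^1(G;\mathbb C_\chi)=3-1=2$. Adding one relator lowers this dimension by at most one. But $H^1(\mathbb Z_6;\mathbb C_\chi)=0$, a contradiction.

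Together with Lemma 3.3(3), these cases prove the proposition for $m<pq$. ∎

### 3.3. Proof of Proposition 3.1 for $m>pq$

We use the counting idea behind Greene's changemaker obstruction [Gr] and the cubiquity obstruction of Greene and Owens [GO]. Since $0<\ell_0<m$, we have $\ell\ne0$. We claim that
$$|\ell|\le m-2g+1. \tag{2}$$

Resolve the cusp in $B^4$. Then blow up $k$ more times, each time at the point where the proper transform meets the exceptional divisor. Let $N$ be the total number of blow-ups. The proper transform is a disc $D$ bounded by $T$, with multiplicity vector
$$\mathbf w=(w_1,w_2,\dots,1,\dots,1)\in\mathbb Z^N.$$
The squares of its entries sum to $m$, and its entries sum to $m-2g$.

The disc $D$ is a normal disc to the last exceptional sphere. Its complement is therefore the plumbing $P$ of the other $N-1$ spheres, and $\partial P=Y$. This plumbing is star-shaped with three legs, and all weights on the legs are at most $-2$.

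Glue on a second 4-ball to obtain $\#^N\overline{\mathbb{CP}}{}^2$. Let $P'$ be the union of $P$ with a neighbourhood of a standard disc bounded by $c$ in the second ball. The complement of $P'$ is $S^1\times B^3$ with a 2-handle running algebraically $\ell$ times around it. So the complement is a rational homology ball, and $P'$ is negative definite of rank $N$.

Since $c$ is a Seifert fibre of $Y$, it is isotopic to the circle fibre over the central vertex of $P$ or over the end of a leg. Hence $P'$ is a plumbing obtained from $P$ by adding one leaf. Only its central vertex can be *bad*, meaning that its weight exceeds minus its valence.

For a negative definite plumbing tree with at most one bad vertex, [OS2, Corollary 1.5] gives
$$d(\partial P',\mathfrak t)=\max\,(\xi^2+N)/4,$$
where $\xi$ ranges over the characteristic covectors inducing $\mathfrak t$.

Let $\xi\in\mathbb Z^N$ have odd entries. The spin$^c$ structure it induces on $\partial P'$ extends over the rational ball, so its $d$-invariant is zero. Hence some $\xi'\in\xi+2H_2(P')$ has square $-N$, that is, $\xi'\in\{\pm1\}^N$.

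Up to sign, $\mathbf w$ is represented by $D$ together with a Seifert surface for $T$ in the second ball. So it pairs with every class in $H_2(P')$ in a multiple of $\ell$. Therefore $\xi'\cdot\mathbf w\equiv\xi\cdot\mathbf w\pmod{2\ell}$.

Since $\mathbf w$ has an entry $1$, the numbers $\xi\cdot\mathbf w$ realise $|\ell|$ residues modulo $2\ell$. The numbers $\xi'\cdot\mathbf w$ have the same parity and lie in $[-(m-2g),\,m-2g]$, so they take at most $m-2g+1$ values. This proves (2).

If $F$ is exceptional and $x\ne0$, then $|\ell|\ge m-p>m-2g+1$, because $p(q-2)>q$. If $F=T'$ and $x\notin\{0,-1\}$, then $|\ell|>m$. Both contradict (2). Lemma 3.3(3) completes the proof. ∎

## 4. Proof of Theorem A

Let $c$ be a seiferter. By Proposition 3.1, there is an isotopy of $Y$ with sliding number zero from $c$ to some $c_0\in\{s_p,s_q,c_\mu,c_\kappa\}$. When $c$ is a regular fibre, we obtain it by composing an isotopy from $c$ to $T'$ with the inverse of one from $c_\kappa$ to $T'$. Both of these have sliding number $-1$.

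Let $X$ and $X_0$ be the exteriors of $L=T\cup c$ and $L_0=T\cup c_0$. The two links have the same linking number $\ell\ne0$, so $X$ is irreducible with incompressible boundary. Write $X(\alpha,r)$ for the filling along $\alpha$ on $T$ and $r$ on $c$, with a dot for an unfilled torus. Write $s=[\mu_T]$ and $t=[\mu_c]$ multiplicatively.

By (S2) and (S3), there is an orientation-preserving homeomorphism
$$X(m,\cdot)\cong X_0(m,\cdot) \tag{3}$$
that preserves all boundary slopes and the classes $s,t$. Also, $X(\infty,r)=X_0(\infty,r)$ is $r$-surgery on the unknot.

### 4.1. Comparing Alexander polynomials

Suppose that $N$ has torus boundary and at least two L-space fillings. We use three results of J. and S. Rasmussen [RR, Propositions 1.3 and 1.4, Theorem 1.6, Corollary 2.3].

- **(R1)** The L-space slopes form an interval that does not contain the homological longitude.
- **(R2)** If $H_1(N)=\mathbb Z$, every coefficient of the series $\Delta_N(z)/(1-z)$ is $0$ or $1$.
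- **(R3)** If $\partial N$ is incompressible, a generator of $H_2(N,\partial N)$ has Thurston norm $\deg\Delta_N-1$.

Here $\deg$ is the difference of the extreme exponents. If $H_1(N)$ has torsion, $\Delta_N$ in (R3) means $(1-z)$ times the Turaev torsion projected to the free part of $H_1(N)$. If $H_1(N)=\mathbb Z$, we normalise $\Delta_N$ to be symmetric with $\Delta_N(1)=1$.

Let $r=u/v$ with $u\ne0$ and $\gcd(u,v\ell)=1$. Put $N=X(\cdot,r)$ and $N_0=X_0(\cdot,r)$. Both have $H_1=\langle z\rangle\cong\mathbb Z$, where $s=z^u$ and $t=z^{-v\ell}$. The gluing formula for torsion [Tu] gives, up to units,
$$\Delta_N(z)\doteq\Delta_L(z^u,z^{-v\ell})\,\frac{z-1}{z^\ell-1}. \tag{4}$$
The first homology of $N(m)\cong N_0(m)$ has order $h=|mu-v\ell^2|$.

**Lemma 4.1.** *If $N_0(m)$ is an L-space and $h\ge\max(3,\deg\Delta_{N_0})$, then $\Delta_N=\Delta_{N_0}$.*

*Proof.* At an $h$th root of unity $\zeta\neq1$, the Reidemeister torsion of $N(m)$ is $\Delta_N(\zeta)/\bigl((\zeta-1)(\zeta^u-1)\bigr)$, and likewise for $N_0(m)$. By (3), there are a sign and an integer $j$ with
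$$\Delta_N\equiv\pm z^j\Delta_{N_0}\pmod{1+z+\dots+z^{h-1}}.$$
Evaluate at $1$. Since $h\ge3$, the sign is $+$, and so the congruence holds modulo $z^h-1$. Differentiating at $1$ and using symmetry gives $h\mid j$. Thus $z^h-1$ divides $\Delta_N-\Delta_{N_0}$.

By Walker's surgery formula [Wa], the difference of the Casson–Walker invariants of $N(m)$ and $N(\infty)$ has the form $A+B\Delta_N''(1)$. Here $A$ and $B\ne0$ depend only on the two slopes and the homological longitude. Hence $\Delta_N''(1)=\Delta_{N_0}''(1)$, and $(z-1)^3$ divides $\Delta_N-\Delta_{N_0}$.

Both $N$ and $N_0$ have the L-space slopes $m$ and $\infty$. By (R2) we may write
$$\frac{\Delta_N}{1-z}=\sum_{i\in S}z^i,\qquad \frac{\Delta_{N_0}}{1-z}=\sum_{i\in S_0}z^i.$$
Put $\delta=1_S-1_{S_0}$. The two divisibility statements give
$$\sum\delta(i)z^i=(1-z^h)E(z),$$
where $E=\sum E_iz^i$ is a Laurent polynomial with $E(1)=0$. Its coefficients satisfy
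$$E_i=\sum_{j\ge0}\delta(i-jh)=-\sum_{j>0}\delta(i+jh).$$

Since $h\ge\deg\Delta_{N_0}$, we have $S_0+h\subset S_0$. If $i\notin S_0$, the first expression shows $E_i\ge0$. If $i\in S_0$, the second does. Since $E(1)=0$, it follows that $E=0$. ∎

### 4.2. Exceptional fibres

**Suppose $c_0=s_q$.** The case of $s_p$ is the same with $p$ and $q$ exchanged. Here $\ell=p$, and $X_0$ is a cable space with fibre slope $p/q$ on $c_0$.

Take $r=u/v$ with $uq-vp=1$ and $u$ large. Then $N_0$ is a solid torus and $h=|\kappa u+p|\ge3$. Lemma 4.1 gives $\Delta_N=1$, so $\partial N$ is compressible by (R3). Since $N$ lies in a lens space and $H_1(N)=\mathbb Z$, it is a solid torus.

Thus infinitely many fillings of $X$ on $c$ are solid tori. By [CGLS, §2.4], two such fillings at distance greater than one force $X$ to be a cable space or $T^2\times I$. So $X$ is Seifert fibred. The exterior $X(\cdot,\infty)$ of $T$ is irreducible with incompressible boundary, so the fibration extends over it, with $c$ as a fibre. As $\operatorname{lk}(c,T)=p$, this fibre is $s_q$.

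**Suppose $c_0=c_\mu$.** Take $r=-1/j$ with $j$ large. Then $N_0$ is the exterior of $T$, and $N_0(m)=T(m+j)$ is an L-space. The manifold $N$ is the exterior of the knot obtained by twisting $T$ along $c$ a total of $j$ times. By Lemma 4.1 and (R3), this knot has genus $g$ for all large $j$.

Baker and Taylor [BT] prove that under twisting along an unknot of nonzero linking number, the genus tends to infinity unless the unknot is a meridian. So $c$ is a meridian of $T$.

### 4.3. Regular fibres

Suppose $c_0=c_\kappa$, and orient $c$ and $c_0$ so that $\ell=\kappa$. The manifold $X(m,\cdot)$ is Seifert fibred over $D^2(p,q,k)$. By (S2), its fibre slope is $\kappa$. Hence $X(m,\kappa)$ is a connected sum of lens spaces of orders $p,q,k$, while $X(\infty,\kappa)$ is a lens space of order $k$. Filling a seiferter along its fibre slope to obtain a reducible surgery in a lens space is also the idea used in [Gai].

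**Step 1. We have**
$$\Delta_L(s,t)\doteq\Delta_T(s)\,\frac{(st)^k-1}{st-1}. \tag{5}$$

The right side is $\Delta_{L_0}$. Take $r=u/v$ with $u=v\kappa+1$ and $v$ large. By (4), $\Delta_{N_0}=\Delta_T(z^u)$. Its degree $2g|u|$ is less than $h=|pqu+\kappa|$.

The manifold $N_0(m)$ is Seifert fibred over $S^2(p,q,k)$, with Euler number of large absolute value. Up to orientation it bounds a negative definite plumbing without bad vertices, so it is an L-space [OS2].

By Lemma 4.1 and (4), the symmetrised polynomials $\Delta_L$ and $\Delta_{L_0}$, normalised to equal $k$ at $(1,1)$, agree under $(s,t)=(z^{v\kappa+1},z^{-v\kappa})$ for all large $v$. Therefore they are equal.

**Step 2. The manifold $N'=X(\cdot,\kappa)$ is reducible.**

We have $H_1(N')=\langle s,t\mid(st)^k\rangle\cong\mathbb Z\oplus\mathbb Z_k$, and the slope $\kappa$ on $\partial N'$ is null-homologous. The slopes $m$ and $\infty$ are L-space slopes. The core of the filling on $c$ has class $t$, so (5) gives
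$$\Delta_{N'}\doteq\Delta_L(z,z^{-1})\doteq k\,\Delta_T(z).$$

Suppose $N'$ is irreducible. It is not a solid torus, so its boundary is incompressible. By (R3), the slope $\kappa$ bounds an incompressible surface of genus $g$.

Matignon and Sayari [MS] prove that in this situation a reducing slope has distance at most $2g-1$ from the slope bounding the surface, unless some reducing sphere meets the core of the filling exactly twice. The reducing slope $m$ has distance $pq>2g-1$ from $\kappa$. Hence $N'=N_1\cup_AN_2$, where $A$ is a separating essential annulus of boundary slope $m$. Writing $\alpha$ for the core of $A$, we have a nontrivial decomposition
$$N'(m)=N_1(\alpha)\,\#\,N_2(\alpha).$$

Since $m$ is integral, the lens space $N'(\infty)$ is obtained by gluing $N_1$ and $N_2$ along their boundary tori. Both are irreducible, so one of them, say $N_1$, is a solid torus. Let $\gamma$ be its meridian. Then:

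- $\alpha$ and $\gamma$ have distance at least $2$, since $N_1(\alpha)$ is a nontrivial lens space;
- $N_2(\gamma)$ is a lens space;
- $N_2(\alpha)$ is a sum of two lens spaces, and is not $\mathbb{RP}^3\#\mathbb{RP}^3$.

By [BZ, Corollary 1.4], an irreducible manifold with torus boundary that has a reducible filling and a cyclic filling at distance greater than one is Seifert fibred. So $N_2$ is Seifert fibred. As $N_2(\alpha)$ is not, $\alpha$ is the fibre slope, and the base is a disc with two cone points. Then $N_2(\gamma)$ has three exceptional fibres over $S^2$ and is not a lens space. This contradiction proves Step 2.

**Step 3. The unknot $c$ bounds a disc $D$ meeting $T$ in exactly $k$ points.**

By (R1) and $\kappa<m$, the filling $N'(j)$ is an L-space for every $j\ge m$. For large $j$ coprime to $k$, the manifold $X(j,\cdot)$ therefore has two L-space fillings, namely $N'(j)$ and $T(j)$.

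Its first homology is $\langle z\rangle$, with $s=z^{-\kappa}$ and $t=z^j$. Its Alexander polynomial is $\Delta_L(z^{-\kappa},z^j)(z-1)/(z^k-1)$. By (5) and (R3), the Thurston norm of its generator is
$$2gk+(k-1)(j-\kappa)-k.$$

The manifold $X$ is neither a cable space nor $T^2\times I$, because $X(m,\cdot)$ contains an essential torus. So the main theorem of [BT] applies. For all but finitely many fillings, the norm of a class restricted to $X$ equals its norm in the filling plus the absolute value of its pairing with the core.

Write classes in $H^1(X)$ by their values on $(s,t)$. For large $j$ coprime to $k$ we obtain
$$\|(-\kappa,j)\|=2gk+(k-1)(j-\kappa).$$
Dividing by $j$ and letting $j\to\infty$ gives $\|(0,1)\|=k-1$.

Choose a norm-minimising surface for this class whose boundary consists of one longitude of $c$ and $k$ meridians of $T$. The component containing the longitude contains all $k$ meridians, because $|\ell|=k$. It has $k+1$ boundary components and $-\chi\le k-1$, so it is planar. Capping off the meridians gives $D$.

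**Step 4. The link $L$ is isotopic to $L_0$.**

We use Scharlemann cycles, as in [CGLS, §2.5]. Let $J$ be the filling solid torus in $N'$. Choose a reducing sphere $Q\subset N'$ meeting $J$ in the least possible number of meridian discs $v_1,\dots,v_n$, numbered in order along $J$. Since $X$ is irreducible and $Q$ separates, $n$ is positive and even. By minimality, $Q\cap X$ is incompressible.

Regard $D$ as a meridian disc of the solid torus $X(\infty,\cdot)$, with $k$ marked points $D\cap T$. Arrange that $\partial D$ meets $Q$ in $kn$ points, labelled $1,\dots,n$ repeated $k$ times. By an isotopy, every circle of $D\cap Q$ encloses a marked point. By minimality of $n$, every arc of $D\cap Q$ has marked points on both sides.

The $kn/2$ arcs cut $D$ into $kn/2+1$ faces. The two ends of an arc have labels of opposite parity. Call the segment of $\partial D$ from label $i$ to the next label a *corner of type* $i\in\{1,\dots,n\}$.

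Traverse the boundary of each face in the direction of $\partial D$, and count the strict increases of type from one corner to the next.

- An arc with labels $1<a<a'$ gives the transitions $a-1\to a'$ and $a'-1\to a$. It contributes exactly one increase.
- Each of the $k$ arcs with an end labelled $1$ contributes none.

There are thus $kn/2-k$ increases in total. So at least $k+1$ faces have all their corners of one type. One of these faces, $f$, contains no marked point. Relabel cyclically so that its corners have type $1$, and let $H\subset J$ be the segment from $v_1$ to $v_2$ containing them.

If $f$ has $d$ corners, then $d\ge2$, and a neighbourhood of $Q\cup H\cup f$ is a twice-punctured lens space of order $d$. It lies in the lens space $X(\infty,\kappa)$, so $d=k$. Thus $f$ uses every corner of type $1$.

Each of the $k$ edges $e_i$ of $f$ therefore cuts off a disc whose boundary carries the labels $3,\dots,n$ once each. Each of these $k$ discs contains a marked point, hence exactly one. So the arcs in each of them are nested.

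Suppose $n\ge4$. Then next to each $e_i$ is an arc $e_i'$ with labels $3$ and $n$, and the rectangle between them has no marked point. Let $f'$ be the union of $f$ and these rectangles. Let $H'\subset J$ be the segment from $v_n$ through $v_1,v_2$ to $v_3$.

The sets $v_1\cup v_2\cup\bigcup e_i$ and $v_n\cup v_3\cup\bigcup e_i'$ are connected and disjoint in $Q$. They therefore lie in complementary discs $Q_1,Q_2\subset Q$. Say these contain $n_1$ and $n_2$ of the discs $v_i$, where $n_1+n_2=n$.

Neighbourhoods of $Q_1\cup H\cup f$ and $Q_2\cup H'\cup f'$ are punctured lens spaces of order $k$. Their boundaries are reducing spheres for $N'$, meeting $J$ in $2n_1-2$ and $2n_2-2$ discs. One of these numbers is less than $n$, contradicting minimality.

Hence $n=2$. The annulus $Q\cap X$ has boundary slope $\kappa$ and cuts $X(\infty,\cdot)$ into two solid tori. Let $V$ be the one not containing $f$. Any face other than $f$ is a meridian disc of $V$ that meets the annulus in one spanning arc and meets $T$ in one point.

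So $T\subset V$, and $T$ is the core of $V$ with a local knot tied in it. That core is parallel to a curve of slope $\kappa$ on the boundary of a neighbourhood of $c$, so it forms the link $T_{2,2\kappa}$ with $c$. The local knot must be $T_{p,q}$. Thus $L$ is isotopic to $T\cup c_\kappa$.

Finally, the four standard links are Seifert fibred or composite, so none is hyperbolic. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $\{c_1,c_2\}$ be an annular pair. Suppose that the exterior $X$ of $T\cup c_1\cup c_2$ is hyperbolic. The annulus has unknotted core, so $c_1\cup c_2$ is a torus link $T_{2,2d}$, where $|d|=|\operatorname{lk}(c_1,c_2)|$.

One ambient isotopy of $Y$ carries $c_1\cup c_2$ to a pair of standard fibres $F_1\cup F_2$, possibly two copies of $T'$. Then
$$\operatorname{lk}(c_1,c_2)=(\sigma_{F_1}+x_1C)\cdot(\sigma_{F_2}+x_2C).$$
By Proposition 3.1, this number is:

- $\pm1$ for $\{s_p,s_q\}$ and $\{c_\mu,T'\}$;
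- $pq-2pq+m=\kappa$ for two regular fibres;
- $0$ in all other cases.

**Case 1: one of the fibres, say $c_1$, is exceptional.**

By §4.2, $c_1$ is $s_q$, $s_p$ or $c_\mu$. Twisting $j$ times along it changes $(T,m)$ into
$$(T_{p,q+jp},\,m+jp^2),\qquad(T_{p+jq,q},\,m+jq^2)\qquad\text{or}\qquad(T,\,m+j).$$
For large $j$, each of these satisfies the hypotheses of Theorem A.

Since $c_1\cup c_2$ is a trivial link or a Hopf link, $c_2$ stays unknotted. It also remains a fibre for large $j$, so it is a seiferter for the new surgery. By Theorem A, the $-1/j$ filling of $X$ on $c_1$ is non-hyperbolic for all large $j$. This contradicts Thurston's hyperbolic Dehn surgery theorem.

**Case 2: both fibres are regular.**

Here $\operatorname{lk}(c_1,T)=\operatorname{lk}(c_2,T)$ and $\operatorname{lk}(c_1,c_2)=\kappa$. The fibre slope on each $c_i$ is $\kappa$.

Let $\phi\in H^1(X)$ take the values $0,1,-1$ on the meridians of $T,c_1,c_2$. It vanishes on the boundary torus of $T$ and on the slope $\kappa$ of each $c_i$. Choose a norm-minimising dual surface $R$ whose boundary consists of one curve of slope $\kappa$ on each $c_i$. Since $\kappa\ne0$, both curves lie on one component, and we may take $R$ connected. Since $X$ is hyperbolic, $\chi(R)<0$.

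Let $M$ and $M'$ be the fillings of $X$ on $T$ along $m$ and $\infty$. Both are Seifert fibred, so an incompressible surface of negative Euler characteristic in either is horizontal. In $M$ the boundary of $R$ consists of fibres. Hence $R$ compresses in $M$.

By Gabai [Ga, Corollary 2.4], a norm-minimising surface disjoint from a boundary torus remains incompressible in all but at most one filling of that torus. So $R$ is incompressible in $M'$. Being horizontal and nonseparating, it is a fibre of a fibration $M'\to S^1$.

Thus $T$ lies in $R\times I$, and a nontrivial surgery on it makes $R\times\partial I$ compressible. By Scharlemann and Thompson [ST], any such knot is parallel to a simple closed curve in $R$. So $X\simeq M'\setminus\gamma$ for a simple closed curve $\gamma\subset R$.

We now compute a twisted homology group in two ways. Killing the regular fibre of $M$ gives a surjection
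$$\pi_1(X)\twoheadrightarrow G=\mathbb Z*\mathbb Z_p*\mathbb Z_q*\mathbb Z_k,$$
and $\phi$ factors through it. Choose a character $\eta:G\to\mathbb C^*$ that is nontrivial on the three finite factors. Let $\rho=\eta\,y^{\phi}$, a rank one local system over the field $\mathbb C(y)$. Then
$$\dim H_1(X;\rho)\ge\dim H_1(G;\rho)=4-1=3.$$

On the other hand, cut $M'\setminus\gamma$ along $R'=R\setminus\gamma$. The result is homotopy equivalent to $R$. The Mayer–Vietoris sequence is
$$H_1(R')\xrightarrow{\,i_1-yj_1\,}H_1(R)\to H_1(X;\rho)\to H_0(R')\xrightarrow{\,i_0-yj_0\,}H_0(R).$$
Here the groups of $R$ and $R'$ are twisted by $\eta$ and tensored with $\mathbb C(y)$. The maps $i_*$ and $j_*$ are defined over $\mathbb C$, and $i_*$ is induced by inclusion.

The rank of $i_*-yj_*$ over $\mathbb C(y)$ is at least the rank of $i_*$. Therefore
$$\dim H_1(X;\rho)\le\dim\operatorname{coker}i_1+\dim\ker i_0=\dim H_1(R,R';\eta)\le1.$$
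The last inequality follows by excision, since an annulus is built from its boundary with one 1-cell and one 2-cell. This contradiction proves Theorem B. ∎
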